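\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\smallskip\noindent{\em #1}\ }
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\FF}{{\mathcal F}}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\newcommand{\dwp}{d_{\rm WP}}

\title[Core volume and Weil-Petersson distance]{Convex core volume and
Weil-Petersson distance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brock's theorem, which compares the convex core
volume of a quasi-Fuchsian manifold with the Weil-Petersson distance between
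its two conformal boundary components. Closed and punctured surfaces are
treated together. For the lower bound we show that the short pants
decompositions in the manifold are organized like the vertices of a polytope,
and we apply Larman's argument that the diameter of a polytope of given
dimension is at most linear in its number of facets. The upper bound follows
from Stokes' theorem and invariance under the mapping class group. Neither
the geometry of the curve complex nor renormalized volume is used.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-Fuchsian manifold is determined by a pair of Riemann surfaces, and
one would like to read its size from that pair. Thurston conjectured, and
Brock proved \cite{Br}, that the relevant quantity is the Weil-Petersson
distance. The existing proofs pass through either the Masur-Minsky theory of
the curve complex or the gradient flow of renormalized volume. Here we show
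that classical hyperbolic geometry and a counting argument about intervals
suffice.

Let $S$ be a connected oriented surface of genus $g$ with $n\ge0$ punctures
and $\chi(S)<0$, and put $m=3g-3+n$. For $X$ and $Y$ in the Teichm\"uller
space $\Teich(S)$ of finite-area hyperbolic structures, let $Q(X,Y)$ be the
quasi-Fuchsian manifold that uniformizes them simultaneously, and let
$\vol(X,Y)$ be the volume of its convex core.

\begin{theorem}[Brock]\label{thm:main}
There are $K_1>1$ and $K_2>0$, depending only on $S$, such that all
$X,Y\in\Teich(S)$ satisfy
$$K_1^{-1}\,\dwp(X,Y)-K_2\ \le\ \vol(X,Y)\ \le\ K_1\,\dwp(X,Y)+K_2 .$$
\end{theorem}

We write $a\lesssim b$ if $a\le Kb+K$ for some $K$ depending only on $S$, and
$a\asymp b$ if $a\lesssim b\lesssim a$.

As in \cite{Br}, both sides are compared with a combinatorial distance. Let
$\GG(S)$ be the graph of pants decompositions of $S$ in which two are
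adjacent when their intersection number is at most a suitable constant
$k=k(S)$, and let $d$ be its path metric. Let $P_X$ and $P_Y$ be Bers pants
decompositions of $X$ and $Y$. The heart of the matter is the following
version of \cite[Lem.~4.2]{Br}.

\begin{theorem}\label{thm:count}
There is a constant $L$, depending only on $S$, such that
$$d(P_X,P_Y)<4^mN,$$
where $N$ is the number of simple closed curves on $S$ whose geodesic
representatives in $Q(X,Y)$ have length at most $L$.
\end{theorem}

\head{Outline of the proof.}
Theorem~\ref{thm:main} follows from the chain
\begin{equation}\label{eq:chain}
\dwp(X,Y)\ \asymp\ d(P_X,P_Y)\ \lesssim\ N\ \lesssim\ \vol(X,Y)\
\lesssim\ d(P_X,P_Y).
\end{equation}
The first comparison comes from two estimates of Wolpert.

\step{The lower bound.}
The short pants decompositions of $Q(X,Y)$ that extend a given short
multicurve form what we call a {\em face}. Ptolemy's inequality shows that
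every face is connected. The distances from $P_X$ to the points of a face
therefore fill an interval. We cover $[0,d(P_X,P_Y)]$ by as few such
intervals as possible, observe that each short curve is involved with at most
three of them, and induct on the dimension of the face. This proves
Theorem~\ref{thm:count}. Packing balls into the core then gives
$N\lesssim\vol(X,Y)$.

\step{The upper bound.}
Two pants decompositions determine two pleated surfaces in every
quasi-Fuchsian manifold. The supremum, over all these manifolds, of the net
volume between the two surfaces is a finite pseudo-metric that is invariant
under the mapping class group. Any such pseudo-metric is at most a multiple
of $d$.

\head{History and references.}
Brock's lower bound uses the hierarchies and the distance formula of
\cite{MM2}, and hence the hyperbolicity of curve complexes \cite{MM1}.
Aougab, Taylor and Webb \cite{ATW} made that route effective. Brock's upper
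bound comes from an explicit triangulated model; see also Agol \cite{Ag}. For
closed $S$ there is an analytic proof. Schlenker \cite{Sc} obtained the upper
bound from the variational formula for renormalized volume and a comparison
of renormalized volume with core volume. Bridgeman, Brock and Bromberg
\cite{BBB} obtained the lower bound from a gradient flow with surgery, using
McMullen's contraction theorem for the skinning map and the bending
deformations of Bonahon and Otal. For closed fibered manifolds, Rudd
\cite{Ru} relates volume to Weil-Petersson translation length through
Perelman's work. Schlenker's constants are explicit, and we make no attempt
to compete with them.

We keep from \cite{Br} the plan of counting short geodesics along an
interpolation of surfaces, and the ideas behind
Proposition~\ref{prop:wp} and Lemmas~\ref{lem:pack} and~\ref{lem:cap}, all of
which are proved here. The induction that replaces \cite{MM1,MM2} is adapted
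from the bounds of Larman \cite{La} and Barnette \cite{Ba} on diameters of
polytopes, in the abstract form due to Eisenbrand, H\"ahnle, Razborov and
Rothvo\ss\ \cite{EHRR}. We know of no earlier use of it for Kleinian groups.
Spinning, and interpolation across flips, go back to Thurston \cite{Th1,Th2}
and Canary \cite{Ca}. Our version uses Penner's light-cone description of
ideal polygons \cite{Pe}; related dominating structures appear in \cite{GS}.
The passage from a pants decomposition to a Bers decomposition of its pleated
surface is Minsky's \cite{Mi}, and the straightening in
Lemma~\ref{lem:finite} is that of Gromov and Thurston \cite[Ch.~6]{Th1}.

\head{Plan of the paper.}
Section~\ref{sec:background} states the results we quote, and
section~\ref{sec:graph} compares $\dwp$ with $d$.
Sections~\ref{sec:lower} and~\ref{sec:upper} prove the remaining
inequalities in \eqref{eq:chain}.

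\section{Length functions and the convex core}\label{sec:background}

A {\em curve} is an isotopy class of essential, non-peripheral simple closed
curves. A {\em multicurve} is a set of disjoint curves, and a {\em pants
decomposition} is a multicurve with $m$ elements. We write $i(\cdot,\cdot)$
for total intersection number and $\Mod(S)$ for the orientation-preserving
mapping class group.

If $X=Y$ then $\dwp(X,Y)=\vol(X,Y)=0$. So we assume $X\ne Y$, and in
particular $m\ge1$. Put $M=Q(X,Y)$, let $C$ be its convex core, and let
$\ell_M(\alpha)$ be the length of the closed geodesic of $M$ representing
$\alpha$. A map from a point of $\Teich(S)$ to $M$ is {\em marked} if it
induces the given identification of fundamental groups.

\head{Short curves.}
We use Bers's theorem in the form proved by Parlier \cite[Thm.~1.1]{Pa}: {\em
a finite-area hyperbolic surface $Z$, possibly with cusps and geodesic
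boundary, has a pants decomposition whose curves have length at most
$\max\{\ell(\partial Z),\area(Z)\}$.} For $Z\in\Teich(S)$, a pants
decomposition with all lengths at most $2\pi|\chi(S)|$ is a {\em Bers
decomposition}. By the collar lemma \cite[Ch.~4]{Bu}, the intersection number
of two simple closed geodesics is bounded in terms of their lengths.

\head{The Weil-Petersson metric.}
The completion of $\dwp$ contains, for each pants decomposition $P$, the
noded surface $O_P$ in which $P$ is pinched. The map $P\mapsto O_P$ is
equivariant for the isometric action of $\Mod(S)$. We need two estimates of
Wolpert \cite[\S\S1.2--1.3]{Wo}.
\begin{itemize}
\item[(W1)] $\dwp(Z,O_P)^2\le2\pi\sum_{\alpha\in P}\ell_Z(\alpha)$.
\item[(W2)] Where $\ell_Z(\alpha)\le\ell$, the gradient of
$Z\mapsto\ell_Z(\alpha)$ has norm bounded in terms of $\ell$ and $S$.
\end{itemize}

\head{The core boundary.}
The core $C$ is homeomorphic to $S\times[0,1]$. It is compact outside the
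cusps, and its horospherical cross-sections in a cusp have area tending to
zero. In their path metrics, its two boundary components are points
$X',Y'\in\Teich(S)$ \cite[Ch.~8]{Th1}. By the theorem of Sullivan and
Epstein-Marden \cite[Thm.~2.3.1]{EM}, the nearest point retractions
$X\to X'$ and $Y\to Y'$ are $K_0$-Lipschitz for a universal $K_0\ge1$. We fix
$$L=2\pi K_0\,(|\chi(S)|+1).$$
For Bers decompositions $P_X$ and $P_Y$ of $X$ and $Y$ we then have
\begin{equation}\label{eq:ends}
\ell_M\le\ell_{X'}\le L\ \text{ on }P_X,\qquad
\ell_M\le\ell_{Y'}\le L\ \text{ on }P_Y .
\end{equation}

Identify the universal cover of $X$ with the disk $\DD$. The component of the
domain of discontinuity that covers $X$ is a Jordan domain, so its Riemann
map extends to a $\pi_1(S)$-equivariant embedding
$$\Phi\colon\overline{\DD}\to\partial\HH^3 .$$

\head{Pleated surfaces.}
Extend a pants decomposition $P$ to a lamination $\lambda_P$ by adding, in
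each pair of pants, three leaves joining its ends in pairs. These leaves run
out the cusps, and spiral onto the boundary circles in the direction of the
boundary orientation. The lamination has measure zero, its complement
consists of ideal triangles, and $P\mapsto\lambda_P$ is
$\Mod(S)$-equivariant. By \cite[Ch.~8]{Th1} or \cite[\S5.3]{CEG}, there are
$Z_P\in\Teich(S)$ and a marked $1$-Lipschitz map
$$f_P\colon Z_P\to C,\qquad\text{with }\ \ell_{Z_P}=\ell_M\ \text{ on }P,$$
whose lift takes each complementary triangle, with vertices
$x,y,z\in\partial\DD$, isometrically to the ideal triangle with vertices
$\Phi(x),\Phi(y),\Phi(z)$.

\head{Ideal triangulations.}
Any two ideal triangulations of a punctured surface are related by finitely
many {\em flips}, each of which exchanges the diagonals of a quadrilateral
\cite{Ha}. Suppose a surface is glued from finitely many ideal hyperbolic
polygons. A horocycle followed once around an end returns to its initial edge
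displaced by some distance $\ell$. The end is a cusp if $\ell=0$, and
otherwise it is completed by a closed geodesic of length $\ell$
\cite[\S3.9]{Th1}.

Finally, we use the thick-thin decomposition of $M$, and the fact that ideal
tetrahedra in $\HH^3$ have volume at most a constant $v_3$
\cite[Chs.~5--7]{Th1}.

\section{A graph of pants decompositions}\label{sec:graph}

By the collar lemma we may fix $k\ge2$, depending only on $S$, with the
following property.
\begin{itemize}
\item[$(*)$] If two multicurves on a hyperbolic surface have at most $m+1$
components each, all of length at most $3^mL+1$, then their intersection
number is at most $k$.
\end{itemize}
This $k$ defines the graph $\GG(S)$ and its metric $d$.

\begin{lem}\label{lem:invariant}
If $\delta$ is a finite-valued $\Mod(S)$-invariant pseudo-metric on the set
of pants decompositions, then $\delta\le B\,d$ for some constant $B$.
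\end{lem}

\begin{proof}
If $i(P,P')\le k$, then in minimal position $P\cup P'$ is a graph in $S$ with
boundedly many vertices, edges and circle components. There are finitely many
such graphs up to homeomorphism of $S$. Thus $\GG(S)$ has finitely many
orbits of edges, and we let $B$ be the largest value of $\delta$ on an edge.
\end{proof}

\begin{prop}\label{prop:wp}
The graph $\GG(S)$ is connected, and $d(P_X,P_Y)\asymp\dwp(X,Y)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:invariant} to $\delta(P,P')=\dwp(O_P,O_{P'})$. With
(W1), this gives $\dwp(X,Y)\lesssim d(P_X,P_Y)$.

By (W2) there is an $\epsilon_0>0$, depending only on $S$, such that no
length can grow from $L$ to $2L$ along a path of Weil-Petersson length
$\epsilon_0$. Cut a nearly shortest path from $X$ to $Y$ into at most
$\dwp(X,Y)/\epsilon_0+2$ pieces of length at most $\epsilon_0$, and choose a
Bers decomposition at each division point. Consecutive choices have lengths
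at most $2L$ on a common surface, so they are equal or adjacent by $(*)$.
Hence $d(P_X,P_Y)\lesssim\dwp(X,Y)$. Connectedness follows, because every
pants decomposition is a Bers decomposition of some surface.
\end{proof}

\head{Remark.}
The Hatcher-Thurston pants graph is connected \cite{HT}, and its edges are
edges of $\GG(S)$. By Lemma~\ref{lem:invariant} its metric is bi-Lipschitz to
$d$, so Proposition~\ref{prop:wp} also recovers \cite[Thm.~1.1]{Br}. We will
not need this.

\section{Bounding the volume from below}\label{sec:lower}

This section proves Theorem~\ref{thm:count} and deduces the following.

\begin{theorem}\label{thm:lower}
We have $d(P_X,P_Y)\lesssim\vol(X,Y)$.
\end{theorem}

\head{Faces.}
An ordered multicurve $\sigma=(\alpha_1,\dots,\alpha_r)$ is {\em short} if
$\ell_M(\alpha_j)\le3^jL$ for each $j$. In that case
\begin{equation}\label{eq:sum}
2\sum_{j=1}^r\ell_M(\alpha_j)\ \le\ 2\sum_{j=1}^r3^jL\ =\ (3^{r+1}-3)L .
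\end{equation}
The {\em face} $\FF(\sigma)$ is the set of pants decompositions that have a
short ordering beginning with $\sigma$. Extending $\sigma$ shrinks its face.
By \eqref{eq:ends}, both $P_X$ and $P_Y$ lie in $\FF(\varnothing)$.

\begin{prop}\label{prop:connected}
Any two elements of a face are joined by a path in $\GG(S)$ whose vertices
lie in that face.
\end{prop}

We first show how this implies Theorem~\ref{thm:count}.

\head{Passing to a smaller face.}
For each pants decomposition $R$, fix a Bers decomposition $\widehat R$ of
the pleated surface $Z_R$. Since $f_R$ is $1$-Lipschitz, the curves of
$\widehat R$ are among the $N$ curves with $\ell_M\le L$.

Let $\sigma$ have $r<m$ curves, and let $W_\sigma$ be the union of the
components of $S-\sigma$ that are not pairs of pants. A curve
$\beta\notin\sigma$ is {\em active} for $\sigma$ if it meets $W_\sigma$ when
all curves are made geodesic. A curve that is active for an extension of
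$\sigma$ is active for $\sigma$. Every pants decomposition contains an active
curve, since it contains or crosses any given curve of $W_\sigma$.

For each active $\beta$ we fix a curve $c$ of $W_\sigma$ by the usual
surgery. If $\beta$ misses $\sigma$, take $c=\beta$. Otherwise choose an arc
of $\beta\cap W_\sigma$. A regular neighborhood of this arc and the boundary
circles it meets is a pair of pants. Since no component of $W_\sigma$ is a
pair of pants, some boundary circle $c$ of this neighborhood is essential and
non-peripheral in $W_\sigma$. Let $\sigma_\beta$ be $\sigma$ followed by $c$.
It depends only on $\sigma$ and $\beta$, and for every $Z\in\Teich(S)$,
\begin{equation}\label{eq:surgery}
\ell_Z(c)\le2\ell_Z(\beta)+2\sum_{\alpha\in\sigma}\ell_Z(\alpha).
\end{equation}

\begin{lem}\label{lem:smaller}
If $R\in\FF(\sigma)$ and $\beta\in\widehat R$ is active for $\sigma$, then
$\sigma_\beta$ is short and $d(R,R')\le1$ for some $R'\in\FF(\sigma_\beta)$.
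\end{lem}

\begin{proof}
The curves of $R$, and so those of $\sigma$, have the same lengths on $Z_R$
as in $M$. By \eqref{eq:sum} and \eqref{eq:surgery},
$\ell_{Z_R}(c)\le3^{r+1}L$. Cutting $Z_R$ along $\sigma_\beta$ therefore
leaves a boundary of total length less than $3^{r+2}L$. Bers's theorem
completes $\sigma_\beta$ to a pants decomposition $R'$ whose further curves,
if any, have length at most $3^{r+2}L$ on $Z_R$. Since $\ell_M\le\ell_{Z_R}$,
we have $R'\in\FF(\sigma_\beta)$. Property $(*)$, applied on $Z_R$, gives
$d(R,R')\le1$.
\end{proof}

\head{Counting curves.}
Put $h(R)=d(P_X,R)$. By Proposition~\ref{prop:connected}, the image of each
face under $h$ is an interval of integers. For a finite interval of integers
$I\subset h(\FF(\sigma))$, define
$$A(\sigma,I)=\{\beta\text{ active for }\sigma\ :\ \beta\in\widehat R
\text{ for some }R\in\FF(\sigma)\text{ with }h(R)\in I\}.$$
We write $|\cdot|$ for cardinality.

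\begin{lem}\label{lem:larman}
If $\sigma$ is short and has $m-s$ curves, where $s\ge1$, then
$|I|\le4^s|A(\sigma,I)|$.
\end{lem}

\begin{proof}
We induct on $s$. Write $A=A(\sigma,I)$. For $\beta\in A$ let
$I_\beta=I\cap h(\FF(\sigma_\beta))$, and let $J_\beta$ be the set of points
of $I$ within distance $1$ of $h(\FF(\sigma_\beta))$. These are intervals,
with $I_\beta\subset J_\beta$ and $|J_\beta|\le|I_\beta|+2$.
Lemma~\ref{lem:smaller} gives
\begin{equation}\label{eq:in}
h(R)\in J_\beta\quad\text{if }R\in\FF(\sigma),\ h(R)\in I,\text{ and }
\beta\in\widehat R\text{ is active for }\sigma .
\end{equation}
In particular the $J_\beta$ cover $I$. Choose $A_0\subset A$ of least
cardinality such that the $J_\beta$ with $\beta\in A_0$ cover $I$. Then
\begin{equation}\label{eq:cover}
|I|\le2|A|+\sum_{\beta\in A_0}|I_\beta| .
\end{equation}
If $s=1$, each $\FF(\sigma_\beta)$ is a single point, so $|I|\le3|A|$.

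Suppose $s>1$. For any $\gamma\in A$, the interval $J_\gamma$ meets at most
three of the chosen intervals. Indeed, if it met four, we could replace those
four by the one reaching farthest left, the one reaching farthest right, and
$J_\gamma$.

Now let $\beta\in A_0$ and $\gamma\in A(\sigma_\beta,I_\beta)$. Then $\gamma$
is active for $\sigma$, and $\gamma\in\widehat R$ for some
$R\in\FF(\sigma_\beta)\subset\FF(\sigma)$ with $h(R)\in I_\beta$. So
$\gamma\in A$, and $h(R)\in J_\gamma\cap J_\beta$ by \eqref{eq:in}. Thus the
sets $A(\sigma_\beta,I_\beta)$ with $\beta\in A_0$ lie in $A$, and no curve
belongs to more than three of them. By \eqref{eq:cover} and induction,
\[
|I|\le2|A|+4^{s-1}\sum_{\beta\in A_0}|A(\sigma_\beta,I_\beta)|
\le(2+3\cdot4^{s-1})|A|\le4^s|A|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Lemma~\ref{lem:larman} to $\sigma=\varnothing$ and
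$I=\{0,\dots,h(P_Y)\}$, noting that $|A(\varnothing,I)|\le N$.
\end{proof}

\head{Dominating surfaces.}
We turn to Proposition~\ref{prop:connected}. Let $\sigma$ have $r<m$ curves,
let $R$ and $R'$ be pants decompositions containing it, and represent all
these curves by geodesics of $X$. Put $W=W_\sigma$, with one exception: if
$S$ is closed and $\sigma=\varnothing$, put $W=S-\{o\}$ for a point $o$
outside $R\cup R'$. Regarding each end of $W$ as a puncture, we can then
speak of ideal triangulations of $W$.

A hyperbolic structure $Z$ on $W$ is {\em dominating} if
\begin{itemize}
\item each end along a curve $\alpha\in\sigma$ is completed by a closed
geodesic of length $\ell_M(\alpha)$, and the other ends are cusps; and
\item $\ell_Z(\gamma)\ge\ell_M(\gamma)$ for every curve $\gamma$ of $W$.
\end{itemize}

\begin{lem}\label{lem:path}
There is a continuous path $Z_t$, $0\le t\le1$, of dominating structures with
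$\ell_{Z_0}\le\ell_M+1$ on $R-\sigma$ and $\ell_{Z_1}\le\ell_M+1$ on
$R'-\sigma$.
\end{lem}

\begin{proof}
We attach a dominating structure $Z(T)$ to each ideal triangulation $T$ of
$W$, join these structures across flips, and choose the first and last
triangulations by spinning.

\step{Step 1: gluing.}
Orient the curves of $\sigma$, and lift an edge of $T$ to $\DD$. Each end of
the lift runs to a parabolic fixed point, to a lift of $o$, or to a lift of a
curve of $\sigma$. Label the end by that point in the first two cases, and by
the forward endpoint of that line in the third. The two labels of an edge are
different. This is because the edge is essential, and distinct axes share no
endpoint with each other or with a parabolic element; in the exceptional case
it is because the edge is a simple loop at $o$ that bounds no disk in $S$.
Applying $\Phi$ to the labels, we attach a geodesic of $\HH^3$ to each lifted
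edge, equivariantly.

Consider a lifted triangle of $T$, or a lifted quadrilateral made of two
triangles. A {\em model} for it is a convex ideal polygon in $\HH^2$, with a
map from its boundary to $\HH^3$ that takes each side isometrically to the
corresponding geodesic, such that
\begin{itemize}
\item[(a)] distances in $\HH^2$ between boundary points are not increased;
\item[(b)] points of two adjacent sides that lie on one horocycle about their
common vertex go to one horosphere about the image of that vertex.
\end{itemize}
Suppose $W$ is divided into such polygons and each has a model. Glue the
models together, identifying sides by means of their maps to $\HH^3$.

The resulting structure $Z$ is dominating. By (b), a horocycle around an end
crosses the successive lifted edges at points that map to a single
horosphere. The deck transformation of that end moves this horosphere by
$\ell_M(\alpha)$ if the end lies along $\alpha\in\sigma$, and preserves it
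otherwise. This gives the first condition. For the second, cut a closed
geodesic $\gamma$ of $Z$ at the sides of the polygons, map the cut points to
$\HH^3$, and join them in order by geodesic segments. The result projects to
a loop representing $\gamma$ in $M$, and by (a) its length is at most
$\ell_Z(\gamma)$.

An ideal triangle of $\HH^3$ is a model for itself. Using these models
defines $Z(T)$.

\step{Step 2: flips.}
Let $T'$ be obtained from $T$ by a flip. We use the hyperboloid model, with
signs chosen so that $p\cdot q=\cosh\operatorname{dist}(p,q)$. Represent the
vertices of the flipped quadrilateral, in cyclic order, by future null
vectors $u_1,\dots,u_4\in\RR^{3,1}$, so that $u_1u_3$ is the diagonal in $T$.
All six products $g_{ij}=u_i\cdot u_j$ with $i\ne j$ are positive, since each
pair spans an edge of $T$ or $T'$.

For each $x>0$, gluing two triangles gives a convex ideal quadrilateral in
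$\HH^2$ with future null vectors $w_1,\dots,w_4$ such that
$$w_i\cdot w_{i+1}=g_{i,i+1}\quad(i\bmod4),\qquad w_1\cdot w_3=x .$$
Put $y=w_2\cdot w_4$ and
$\kappa=(\sqrt{g_{12}g_{34}}+\sqrt{g_{23}g_{41}})^2$. The product of null
vectors $a(1,\xi)$ and $a'(1,\xi')$ is $\frac12aa'|\xi-\xi'|^2$. So Ptolemy's
theorem on the circle and Ptolemy's inequality on the sphere say that
$$xy=\kappa\qquad\text{and}\qquad g_{13}\,g_{24}\le\kappa .$$
Let $x$ increase from $g_{13}$ to $\kappa/g_{24}$. Throughout, $x\ge g_{13}$
and $y\ge g_{24}$, so
\begin{equation}\label{eq:gram}
w_i\cdot w_j\ge u_i\cdot u_j\quad\text{for all }i,j .
\end{equation}
A point on a side has the form $sw_i+tw_{i+1}$ with $s,t>0$; send it to
$su_i+tu_{i+1}$. This map is isometric on each side. It satisfies (a) by
\eqref{eq:gram} and bilinearity. It satisfies (b) because, on the two sides
at $w_i$, it carries the function $p\mapsto p\cdot w_i$ to
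$p\mapsto p\cdot u_i$.

We thus have a continuous family of models for the quadrilateral. When
$x=g_{13}$ the model consists of the two triangles of $T$, and when
$y=g_{24}$ it consists of those of $T'$. Keeping the other triangles fixed,
we obtain a path of dominating structures from $Z(T)$ to $Z(T')$. Since flips
connect all triangulations, such a path exists for any $T$ and $T'$.

\step{Step 3: spinning.}
It remains to find a triangulation whose structure has lengths at most
$\ell_M+1$ on $R-\sigma$; the same argument applies to $R'$. Start with a
triangulation $T$ whose edges are geodesic arcs of $X$. (In the exceptional
case take a Delaunay triangulation with vertex $o$; otherwise straighten any
triangulation.) Let $\tau$ be the product of the Dehn twists about
$R-\sigma$, supported in thin annuli in $W$. We claim that
\begin{equation}\label{eq:spin}
\limsup_{j\to\infty}\ \ell_{Z(\tau^{2j}T)}(\alpha)\le\ell_M(\alpha)
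\qquad\text{for all }\alpha\in R-\sigma .
\end{equation}

Fix a lift $\tilde\alpha\subset\DD$. Let $U_+$ and $U_-$ be the two
components of the complement of the lifted annuli that are adjacent to the
one around $\tilde\alpha$. Let $\psi_\pm$ be the lift of $\tau^2$ that fixes
$U_\pm$ pointwise. Both lifts commute with the stabilizer of $\tilde\alpha$,
and $\psi_-=a^2\psi_+$ for one of its two generators $a$. Put
$$\phi=a\psi_+=a^{-1}\psi_- .$$

Let $e_1,\dots,e_q,e_{q+1}=ae_1$ be successive lifted edges of $T$ crossed by
$\tilde\alpha$. Being geodesic, each has one end on either side of
$\tilde\alpha$. Consider its end on the side of $U_+$. Either this end lies
in $U_+$, and $\psi_+$ does not change its label, or it lies beyond another
lifted annulus adjacent to $U_+$, and it remains there under all powers of
$\psi_+$. In both cases the labels of its images under $\psi_+^j$ stay in a
compact subset of $\overline\DD$ missing the fixed points of $a$. So the
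labels of its images under $\phi^j=a^j\psi_+^j$ tend to the attracting fixed
point of $a$. Symmetrically, the labels at the other end tend to the
repelling fixed point.

Since $\Phi$ is continuous, the geodesics of $\HH^3$ attached to the edges
$\phi^j(e_i)$ converge to the axis of $a$. On these geodesics choose points
$p_1^j,\dots,p_q^j$, all tending to one point $p$ of the axis. Each segment
of the broken geodesic $p_1^j,\dots,p_q^j,ap_1^j$ lies in the ideal triangle
attached to a lifted triangle of $\tau^{2j}T$. The broken geodesic therefore
defines a loop of the same length on $Z(\tau^{2j}T)$, homotopic in $W$ to
$\tau^{2j}(\alpha)=\alpha$. Its length tends to
$\operatorname{dist}(p,ap)=\ell_M(\alpha)$, which proves \eqref{eq:spin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
If $\sigma$ has $m$ curves, its face is a point. Otherwise let
$R,R'\in\FF(\sigma)$ and take the path $Z_t$ of Lemma~\ref{lem:path}. Each
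$Z_t$ has area at most $L$, and its boundary length is bounded by
\eqref{eq:sum}. By Bers's theorem it has a pants decomposition with all
lengths strictly less than $3^{r+1}L$, and this condition is open in $t$. By
compactness there are pants decompositions $Q_1,\dots,Q_p$ of $W$ such that
the condition holds for $Q_1$ on $Z_0$, for $Q_p$ on $Z_1$, and for each
consecutive pair on a common $Z_t$.

By domination, $\sigma\cup Q_j\in\FF(\sigma)$. By $(*)$, consecutive terms of
$$R,\ \ \sigma\cup Q_1,\ \dots,\ \sigma\cup Q_p,\ \ R'$$
are equal or adjacent. In the exceptional case we fill in $o$ at this point.
Doing so makes two curves of each $Q_j$ isotopic, leaves a pants
decomposition of $S$, and does not increase intersection numbers.
\end{proof}

\head{Short curves and volume.}
Theorem~\ref{thm:lower} follows from Theorem~\ref{thm:count} and the next
lemma.

\begin{lem}\label{lem:pack}
We have $N\lesssim\vol(X,Y)$.
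\end{lem}

\begin{proof}
Fix $\epsilon\in(0,1)$ with $2\epsilon$ less than the Margulis constant, and
call a point of $M$ {\em thick} if its injectivity radius is at least
$\epsilon$. Let $\beta$ be a curve with $\ell_M(\beta)\le L$. Then some
nontrivial power of $\beta$ is represented by a loop of length at most $L$ at
a thick point of $C$. This is clear if the geodesic of $\beta$ contains a
thick point. If not, that geodesic lies in a Margulis tube whose fundamental
group is generated by $\beta$. The connected set $C$ is not contained in the
tube, so it meets the boundary of the tube, where a power of $\beta$ is
represented by a loop of length $2\epsilon$.

Let $E$ be a maximal $\epsilon$-separated set of thick points of $C$. Each of
the loops above is freely homotopic to one of length at most $L+2\epsilon$
based in $E$, and distinct curves have no conjugate nontrivial powers. The
number of homotopy classes of such loops at a thick point is at most the
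ratio of the volumes of balls of radii $L+3\epsilon$ and $\epsilon$ in
$\HH^3$. Hence $N\lesssim|E|$.

The balls of radius $\epsilon/2$ about the points of $E$ are embedded and
disjoint. If the center of such a ball is at least $\epsilon/4$ from
$\partial C$, the ball contains a ball of radius $\epsilon/4$ in $C$.
Otherwise it contains an intrinsic disk of radius $\epsilon/4$ in $X'$ or
$Y'$, and this disk is embedded because $X'$ and $Y'$ are incompressible.
Since $\area(\partial C)=4\pi|\chi(S)|$, we get $|E|\lesssim\vol(C)$.
\end{proof}

\section{Bounding the volume from above}\label{sec:upper}

One inequality of \eqref{eq:chain} remains.

\begin{theorem}\label{thm:upper}
We have $\vol(X,Y)\lesssim d(P_X,P_Y)$.
\end{theorem}

\head{A primitive for the volume form.}
In the upper half-space model, the form
$$\eta_0=-\frac{dx\wedge dy}{2z^2}$$
is a primitive of the volume form $\omega$. It has norm $1/2$, and it is
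invariant under the orientation-preserving isometries fixing $\infty$. So
every quotient of $\HH^3$ by a cyclic subgroup of $\pi_1(M)$ carries a
primitive of $\omega$ of norm $1/2$.

Since $H^3(M;\RR)=0$, the form $\omega$ also has a primitive $\eta$ on $M$.
A cusp neighborhood is homotopy equivalent to a circle, so $\eta-\eta_0$ is
exact there. After subtracting an exact form we may assume that $\eta=\eta_0$
far out in each cusp. Then $\eta$ is bounded on $C$; the size of the bound
will play no role. For a marked $1$-Lipschitz map $f\colon Z\to C$ put
$$V(f)=\int_Zf^*\eta .$$
If $f_X\colon X'\to C$ and $f_Y\colon Y'\to C$ are the inclusions, Stokes'
theorem gives
\begin{equation}\label{eq:stokes}
\vol(X,Y)=|V(f_X)-V(f_Y)| .
\end{equation}

\head{The volume between two pleated surfaces.}
For pants decompositions $P$ and $P'$ define
$$\delta(P,P')=\sup\,|V(f_P)-V(f_{P'})|,$$
where the supremum is over all $M=Q(X,Y)$ and all $\eta$ as above. The
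triangle inequality holds for $\delta$. It is $\Mod(S)$-invariant, because
applying a mapping class to $P$ and $P'$ amounts to changing the marking of
$M$.

\begin{lem}\label{lem:finite}
The pseudo-metric $\delta$ is finite-valued.
\end{lem}

\begin{proof}
Let $S_0$ be the compact surface obtained from $S$ by removing neighborhoods
of the punctures. A {\em labeling} is an equivariant function from the
universal cover of $S_0$ to $\partial\DD$, not necessarily continuous, that
sends each boundary line to its parabolic fixed point. A labeling defines a
singular $2$-cochain $\mu$ on $S_0$ as follows. Lift a singular triangle,
apply $\Phi$ to the labels of its vertices, and integrate $\eta$ over the
oriented ideal triangle they span. The value is $0$ if two labels agree, so
$\mu$ vanishes on $\partial S_0$. Since $\eta$ is bounded on $C$, Stokes'
theorem applies to ideal tetrahedra with vertices in the limit set. Therefore
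$|\mu(\partial\Delta)|\le v_3$ for every singular $3$-simplex $\Delta$.

Cut $S_0$ into pairs of pants and annuli around the curves of $P$. Cut each
pair of pants into two hexagons, and each hexagon into a central triangle on
alternate vertices and three outer triangles. Triangulate the annuli without
adding vertices. This gives a relative fundamental cycle $z_P$ of $S_0$.
Label the vertices on each boundary line of a lifted pair of pants by the
point of $\partial\DD$ to which the leaves of $\lambda_P$ converge at that
end. Each outer triangle, and each triangle in an annulus, then has a
repeated label. The central triangles are labeled by the vertices of the
complementary triangles of $\lambda_P$. So $\mu(z_P)=V(f_P)$ for every
labeling with these values.

Do the same for $P'$. After an isotopy the two triangulations share no vertex
in the interior of $S_0$, so a single labeling serves for both. Their cycles
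are homologous: $z_P-z_{P'}=\partial\sum_jn_j\Delta_j$ modulo chains in
$\partial S_0$. Hence
$$|V(f_P)-V(f_{P'})|\le v_3\sum_j|n_j|,$$
and the right side does not depend on $M$ or $\eta$.
\end{proof}

\head{The volume near the boundary.}
We still have to compare $f_X$ with $f_{P_X}$, and $f_Y$ with $f_{P_Y}$. The
use of figure eights and solid tori follows \cite[\S5]{Br} and
\cite[\S4]{Th2}.

\begin{lem}\label{lem:cap}
Let $f\colon Z\to C$ and $f'\colon Z'\to C$ be marked $1$-Lipschitz maps.
Suppose the curves of some pants decomposition $P$ have length at most $L$ on
both $Z$ and $Z'$. Then $|V(f)-V(f')|\le D$, where $D$ depends only on $S$.
\end{lem}

\begin{proof}
Choose a figure eight in each pair of pants of $S-P$, and let $\Theta$ be
their union. On a pair of pants with boundary lengths $a,b,c\ge0$, suitably
ordered, the geodesic figure eight has length $\ell$ given by
$\cosh\frac\ell2=2\cosh\frac a2\cosh\frac b2+\cosh\frac c2$
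\cite[\S4.2]{Bu}. So the total geodesic lengths $\ell_Z(\Theta)$ and
$\ell_{Z'}(\Theta)$ are bounded in terms of $S$.

Identify both $Z$ and $Z'$ with $S$, compatibly with the markings, so that
$\Theta$ is geodesic in both metrics and the metrics are bi-Lipschitz and
agree far out in the cusps. Let $H\colon S\times[0,1]\to C$ be the geodesic
homotopy from $f$ to $f'$. For a path $\gamma$ in $S$ we have, counting area
with multiplicity,
\begin{equation}\label{eq:ruled}
\area H(\gamma\times[0,1])\le
\operatorname{length}_Z(\gamma)+\operatorname{length}_{Z'}(\gamma).
\end{equation}
Indeed, consider a normal Jacobi field along a geodesic of length $T$, with
norms $j_0$ and $j_1$ at the ends. Its norm at time $t$ is at most
$(j_0\sinh(T-t)+j_1\sinh t)/\sinh T$, and the integral of this is at most
$j_0+j_1$.

Truncate $S$ along horocycles far out in the cusps to obtain $S_0$. The graph
$\Theta$ cuts $S_0$ into annuli $A$. The restriction of $H$ to
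$A\times[0,1]$ lifts to $\HH^3/\pi_1(A)$, where $\omega$ has a primitive of
norm $1/2$. By Stokes' theorem,
$$\Bigl|\int_{A\times[0,1]}H^*\omega\Bigr|\le
\tfrac12\area H\bigl(\partial(A\times[0,1])\bigr).$$
Sum over the annuli and let the horocycles recede. By \eqref{eq:ruled} the
area they sweep out tends to zero, so $\int_{S_0\times[0,1]}H^*\omega$ tends
to $\pm(V(f)-V(f'))$. Each edge of $\Theta$ occurs twice among the boundaries
of the annuli, so \eqref{eq:ruled} gives
\[
|V(f)-V(f')|\le2\pi|\chi(S)|+\ell_Z(\Theta)+\ell_{Z'}(\Theta). \qedhere
\]
\end{proof}

\head{Conclusion.}
We can now assemble the estimates.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:ends}, Lemma~\ref{lem:cap} applies to the pairs $f_X,f_{P_X}$
and $f_Y,f_{P_Y}$. By Lemmas~\ref{lem:invariant} and~\ref{lem:finite} we have
$\delta\le B\,d$, where $B$, like $\delta$, depends only on $S$. So
\eqref{eq:stokes} yields
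\[
\vol(X,Y)\le2D+\delta(P_X,P_Y)\le2D+B\,d(P_X,P_Y). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:lower} and~\ref{thm:upper} give
$\vol(X,Y)\asymp d(P_X,P_Y)$, and Proposition~\ref{prop:wp} gives
$d(P_X,P_Y)\asymp\dwp(X,Y)$.
\end{proof}

\end{document}
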